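\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{exa}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\des}{{\mathsf{des}}}
\newcommand{\art}{{\mathsf{art}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\NN}{{\mathcal{N}}}
\newcommand{\Sym}{{\mathfrak{S}}}

\title[Real-rootedness for a Refinement of Median Genocchi Numbers]{Real-rootedness for a Refinement of\\ Median Genocchi Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu, Fu, Lai and Lo proved that the descent polynomial of the permutations with only even-odd descents is $\gamma$-positive, and Pan and Zeng extended this to a $(p,q)$-analogue. We prove that these $(p,q)$-polynomials have simple, negative, interlacing zeros whenever $pq\ge1$ or $p=q$, and that they are ultra log-concave for all $p,q>0$. For descent tops and bottoms confined to arbitrary sets, we show that the $q$-analogue is always real-rooted if and only if $q\ge1$. In the even-odd case with $0<q<1$, we prove that all but $o(n)$ of the $n$ zeros are real; whether all of them are real is left open.
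\end{abstract}

\maketitle

\section{Introduction}

\subsection{Median Genocchi numbers and descent pairs}
Let $\Sym_N$ denote the symmetric group on $[N]:=\{1,\dots,N\}$. If $\sigma\in\Sym_N$ and $\sigma_i>\sigma_{i+1}$, then $(\sigma_i,\sigma_{i+1})$ is a \emph{descent pair}, with \emph{top} $\sigma_i$ and \emph{bottom} $\sigma_{i+1}$. We write $\des(\sigma)$ for the number of such pairs. Let $\X_{2n}$ consist of the $\sigma\in\Sym_{2n}$ whose descent tops are all even and whose descent bottoms are all odd. By a result of Lazar and Wachs \cite{LW} and Foata's fundamental transformation, the sizes of these sets are the \emph{median Genocchi numbers} $1,2,8,56,608,\dots$. Eu, Fu, Lai and Lo \cite{EFLL} introduced the refinement
\[
X_n(t):=\sum_{\sigma\in\X_{2n}}t^{\des(\sigma)} .
\]
Multivariate continued fractions for these numbers appear in \cite{DS,PZ}.

\subsection{Gamma-positivity and real-rootedness}
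A palindromic polynomial $\sum_j\gamma_jt^j(1+t)^{n-2j}$ is \emph{$\gamma$-positive} if every $\gamma_j\ge0$. This property implies unimodality, but not log-concavity. A palindromic polynomial with positive coefficients and only real zeros is $\gamma$-positive \cite{Br,Gal}. Writing it as $\sum_{k=0}^nc_kt^k$, it is also \emph{ultra log-concave of order $n$}, which means that the sequence $c_k/\binom nk$ is log-concave with no internal zeros.

The main theorem of \cite{EFLL} asserts that $X_n(t)$ is $\gamma$-positive. The same paper gives a $q$-analogue $W_n(q,t)$, which counts by descents and by a statistic $\art$ the permutations of $[2n+1]$ with only odd-odd descents and an odd last entry. Put
\[
[k]_{p,q}:=p^{k-1}+p^{k-2}q+\dots+q^{k-1},\qquad [0]_{p,q}:=0.
\]
Define $\Gamma_n(p,q,t)=\sum_j\gamma_{n,j}(p,q)t^j$ by the continued fraction
\begin{equation}\label{eq:cf}
\sum_{n\ge0}\Gamma_n(p,q,t)x^n=\frac{1}{1-\mu_0x}{{}\atop{-}}\frac{\lambda_1x^2}{1-\mu_1x}{{}\atop{-}}\frac{\lambda_2x^2}{1-\mu_2x}{{}\atop{-}}\cdots,
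\end{equation}
where $\mu_h=[h+1]_{p,q}^2$ and $\lambda_h=[h]_{p,q}^2[h+1]_{p,q}^2\,t$. All that we need about $W_n(q,t)$ is \cite[Theorem 1.5]{EFLL}:
\begin{equation}\label{eq:W}
W_n(q,t)=\sum_j\gamma_{n,j}(1,q)\,t^j(1+t)^{n-2j}.
\end{equation}

\subsection{On permutations with only even-odd descent pairs}
Pan and Zeng \cite{PZ} went further by using the following weight.

\begin{defi}{\rm
For $\sigma\in\Sym_N$ and $i\in[N]$, let $l(i)$ ($r(i)$, respectively) be the number of descent pairs $(a,b)$ with $a>i>b$ that lie to the left (right, respectively) of the letter $i$. Set
\[
\mathrm{wt}(\sigma):=t^{\des(\sigma)}\prod_{i=1}^Np^{r(i)}q^{l(i)},\qquad
X_n(p,q,t):=\sum_{\sigma\in\X_{2n}}\mathrm{wt}(\sigma).
\]
}\end{defi}

Thus $p$ and $q$ mark the patterns 2-31 and 31-2. Pan and Zeng proved that
\begin{equation}\label{eq:gamma}
X_n(p,q,t)=\sum_j\gamma_{n,j}(p,q)\,t^j(1+t)^{n-2j}.
\end{equation}
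In particular $X_n(1,1,t)=X_n(t)$ and $X_n(1,q,t)=W_n(q,t)$. The first few $X_n(t)$ and their approximate zeros are
\[
\begin{array}{ll}
X_1(t)=1+t, & -1;\\
X_2(t)=1+6t+t^2, & -5.83,\ -0.172;\\
X_3(t)=1+27t+27t^2+t^3, & -26.0,\ -1,\ -0.0385;\\
X_4(t)=1+112t+382t^2+112t^3+t^4,\quad & -108,\ -3.19,\ -0.314,\ -0.00922.
\end{array}
\]
Our first result strengthens $\gamma$-positivity to real-rootedness.

\begin{thm}\label{thm:main}
Let $p,q>0$ with $pq\ge1$ or $p=q$. For all $n\ge1$, the polynomial $X_n(p,q,t)$ has $n$ simple negative zeros, and they strictly interlace the zeros of $X_{n+1}(p,q,t)$. Moreover, $\Gamma_n(p,q,t)$ has $\lfloor n/2\rfloor$ simple negative zeros. In particular, these statements hold for $X_n(t)$, and for $W_n(q,t)$ with any $q\ge1$.
\end{thm}

We have not been able to decide whether $W_n(q,t)$ is real-rooted for all $n$ when $0<q<1$. Outside the range of Theorem \ref{thm:main} we prove the following.

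\begin{thm}\label{thm:rest}
\begin{enumerate}
\item[(i)] For all $p,q>0$ and $n\ge1$, the polynomial $X_n(p,q,t)$ is ultra log-concave of order $n$.
\item[(ii)] For fixed $0<q<1$, the polynomial $W_n(q,t)$ has $o(n)$ nonreal zeros as $n\to\infty$.
\end{enumerate}
\end{thm}

\subsection{On permutations with prescribed descent tops and bottoms}
The parity conditions can be replaced by arbitrary sets.

\begin{defi}{\rm
For $T,B\subseteq[N]$, let $P_{T,B}(p,q,t)$ be the sum of $\mathrm{wt}(\sigma)$ over the $\sigma\in\Sym_N$ with all descent tops in $T$ and all descent bottoms in $B$. A set is \emph{$d$-sparse} if any two distinct elements of it differ by at least $d$.
}\end{defi}

We shall see that $P_{T,B}$ is symmetric in $p$ and $q$, so we may assume $p\ge q$.

\begin{thm}\label{thm:general}
Let $p\ge q>0$ and $T,B\subseteq[N]$.
\begin{enumerate}
\item[(i)] Suppose that $T$ and $B$ are $d$-sparse for some $d\ge1$, and that $p^{d-1}q\ge1$ or $p=q$. Then all zeros of $P_{T,B}(p,q,t)$ are simple and negative.
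\item[(ii)] Without any further hypothesis, $P_{T,B}(p,q,t)$ is ultra log-concave of order $|B|$.
\end{enumerate}
\end{thm}

For the one-parameter weight we determine the exact range.

\begin{thm}\label{thm:threshold}
Let $q>0$. The polynomial $P_{T,B}(1,q,t)$ is real-rooted for all $N$ and all $T,B\subseteq[N]$ if and only if $q\ge1$.
\end{thm}

For $T=B=[N]$, the polynomial $P_{T,B}(1,q,t)$ is the partition function of the asymmetric exclusion process on $N-1$ sites with $\alpha=\beta=1$ and $\gamma=\delta=0$ \cite{CW,SW}. Br\"and\'en, Leander and Visontai \cite{BLV} left open whether it is real-rooted for $q\ne1$. Theorem \ref{thm:threshold} shows that it is for every $q>1$.

Two special cases are close to earlier work. For $p=q=1$, real-rootedness itself can be deduced from the stable multivariate Eulerian polynomials in \cite{BLV,HV} by differentiation and specialization. What we add in that case is simplicity and strict interlacing. In the limit $(p,q)\to(1,0)$, Theorem \ref{thm:general}(ii) concerns non-nesting rook placements, whose ultra log-concavity is due to Alexandersson and Jal \cite{AJ}. A different problem is to count descents with prescribed tops and bottoms over all of $\Sym_N$; for this see \cite{HR} and \cite[Section 4]{Al}.

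In section 2 we encode the permutations by a $(p,q)$-derivative and prove Theorems \ref{thm:general} and \ref{thm:threshold}. In section 3 we return to even-odd descents and prove Theorems \ref{thm:main} and \ref{thm:rest}. Section 4 contains a summary and the remaining question.

\section{On permutations with prescribed descent tops and bottoms}

The idea is to lift $P_{T,B}$ to a polynomial in a second variable $z$. For each $t<0$ we show that the lift is real-rooted in $z$. Its coefficients then form a Sturm sequence in $t$.

\subsection{Encoding by a $(p,q)$-derivative}
Define the linear operator $D$ by $Dz^k=[k]_{p,q}z^{k-1}$. Thus
\[
Df(z)=\frac{f(pz)-f(qz)}{(p-q)z}\quad\text{if }p\ne q,\qquad Df(z)=f'(pz)\quad\text{if }p=q.
\]
Let $F_0=1$, and for $1\le i\le N$ let
\begin{equation}\label{eq:rec}
F_i=v_i\,D(u_iF_{i-1}),\qquad
u_i=\begin{cases}z+t&i\in T,\\ z&i\notin T,\end{cases}\qquad
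v_i=\begin{cases}1+z&i\in B,\\ 1&i\notin B.\end{cases}
\end{equation}
Write $F_N=\sum_hf_h(t)z^h$. The next result is an operator form of the Fran\c{c}on--Viennot encoding \cite{FV}, which is also used in \cite{PZ}.

\begin{pro}\label{pro:encode}
We have $P_{T,B}(p,q,t)=f_0(t)$. In particular, $P_{T,B}$ is symmetric in $p$ and $q$.
\end{pro}

\begin{proof}
Append the letter $\infty$ to $\sigma$, and let $w_i$ be the word obtained by replacing each maximal run of letters greater than $i$ by a slot $\diamond$. Then $w_0=\diamond$ and $w_N=\sigma\diamond$. The word $w_i$ arises from $w_{i-1}$ by replacing one slot by one of
\[
i,\qquad \diamond\, i,\qquad i\,\diamond,\qquad \diamond\, i\,\diamond,
\]
where the final slot admits only the last two choices. Conversely, every sequence of $N$ such replacements that ends with a single slot comes from exactly one permutation.

The letter $i$ is a descent top exactly when no slot is placed on its right, and a descent bottom exactly when a slot is placed on its left. The descent pairs $(a,b)$ with $a>i>b$ correspond to the nonfinal slots of $w_i$ that do not immediately precede $i$.

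Suppose that $w_{i-1}$ has $k$ nonfinal slots and that $i$ uses the $(j+1)$st slot. Then $l(i)=j$. If $i$ is not a descent top, then $0\le j\le k$ and $r(i)=k-j$. If $i$ is a descent top, then $0\le j\le k-1$ and $r(i)=k-1-j$. Let $z$ mark the nonfinal slots. Summing over $j$, the two cases turn $z^k$ into
\[
[k+1]_{p,q}z^k=D(z\cdot z^k)\qquad\text{and}\qquad t[k]_{p,q}z^{k-1}=D(t\,z^k),
\]
and the second case is allowed only for $i\in T$. Making $i$ a descent bottom, which is allowed only for $i\in B$, contributes a further factor $z$. This is Eq.\,(\ref{eq:rec}).
\end{proof}

\begin{exa}{\rm
For $\sigma=2\,4\,1\,3$, the words $w_1,\dots,w_4$ are $\diamond1\diamond$, $2{\diamond}1\diamond$, $2{\diamond}13\diamond$ and $2413\diamond$. We have $r(2)=l(3)=1$ and $\mathrm{wt}(\sigma)=pqt$.
}\end{exa}

Expanding Eq.\,(\ref{eq:rec}), the coefficient of $t^k$ in $f_h$ is
\begin{equation}\label{eq:expand}
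\sum_{(T',B')}\ \prod_{i=1}^N\big[\,1+|B'\cap[i-1]|-|T'\cap[i]|\,\big]_{p,q}.
\end{equation}
The sum is over $T'\subseteq T$ and $B'\subseteq B$ with $|T'|=k$ and $|B'|=k+h$ such that, for each $j\le k$, the $j$th smallest element of $T'$ exceeds the $j$th smallest element of $B'$. Every term is positive.

\begin{lem}\label{lem:degree}
Let $m=|B|$ and $e=\deg f_0$. Then $e\le m$, and $f_h=0$ for $h>m$. For $0\le h\le m$, we have $f_h(0)>0$ and $\deg f_h=\min(e,m-h)$.
\end{lem}

\begin{proof}
Suppose that $(T',B')$ occurs in Eq.\,(\ref{eq:expand}). Keeping only the $k$ smallest elements of $B'$ gives a pair for $h=0$. Conversely, a pair for $h=0$ remains valid when any $h$ further elements of $B$ are added to $B'$. So $t^k$ occurs in $f_h$ if and only if it occurs in $f_0$ and $k+h\le m$. Deleting the largest elements of $T'$ and $B'$ shows that the exponents occurring in $f_0$ are exactly $0,1,\dots,e$.
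\end{proof}

\subsection{Polynomials with separated zeros}

\begin{defi}{\rm
Let $Q>1$. A nonzero real polynomial is \emph{$Q$-separated} if all its zeros are real, its nonzero zeros are simple, and any two distinct zeros of the same sign have ratio at least $Q$ or at most $1/Q$. The origin may be a zero of any order.
}\end{defi}

The preservation of this class by $D$ is Lamprecht's $q$-analogue of Rolle's theorem \cite{La}. We include a proof because we also need a bound on the zeros.

\begin{lem}\label{lem:rolle}
Let $p>q>0$ and $Q=p/q$. Let $f$ be nonconstant and $Q$-separated, with zeros in $[-\alpha,\beta]$, where $\alpha,\beta\ge0$. Then $Df$ is $Q$-separated, with zeros in $[-\alpha/p,\beta/p]$.
\end{lem}

\begin{proof}
The conclusion survives limits in a fixed degree. After perturbing the zeros, we may therefore assume that $f(0)\ne0$ and that the separation is strict. Let the zeros be $y_s<\dots<y_1<0<x_1<\dots<x_r$, and put $g(z)=f(pz)-f(qz)=(p-q)zDf(z)$.

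For $1\le i<r$ we have $x_i/q<x_{i+1}/p$ and
\[
g(x_i/q)=f(Qx_i),\qquad g(x_{i+1}/p)=-f(x_{i+1}/Q).
\]
Both $Qx_i$ and $x_{i+1}/Q$ lie in $(x_i,x_{i+1})$, so these two values of $g$ have opposite signs. Hence $Df$ has a zero in $(x_i/q,\,x_{i+1}/p)$. Likewise it has a zero in $(y_{i+1}/p,\,y_i/q)$ for $1\le i<s$.

If $r,s\ge1$, then $g(x_1/p)=-f(x_1/Q)$ and $g(y_1/p)=-f(y_1/Q)$ have the same sign. So $Df$ has one more zero, in $(y_1/p,\,x_1/p)$.

In every case we have found all $r+s-1$ zeros of $Df$, and they lie in $[-\alpha/p,\beta/p]$. Two consecutive positive zeros lie on opposite sides of some interval $[x_i/p,x_i/q]$, so their ratio exceeds $Q$. The negative zeros are treated in the same way.
\end{proof}

We also use the classical rule of de Gua.

\begin{lem}\label{lem:degua}
Let $f=\sum_hc_hz^h$ be real-rooted, and let $0<h<\deg f$. If $c_h=0$ and $c_0,\dots,c_h$ are not all zero, then $c_{h-1}c_{h+1}<0$.
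\end{lem}

\begin{proof}
The polynomial $g=f^{(h-1)}$ is real-rooted, and $g'(0)=0$. By Rolle's theorem, a multiple zero of the derivative of a real-rooted polynomial is a zero of the polynomial itself. So $g(0)=0$ would force $c_0=\dots=c_h=0$. Hence $g(0)\ne0$, and $(g'/g)'(0)<0$ gives $g(0)g''(0)<0$.
\end{proof}

\begin{pro}\label{pro:z}
Assume the hypotheses of Theorem \ref{thm:general}(i), and fix $t<0$. Then each $F_i$ is a real-rooted polynomial in $z$, and it vanishes at the origin to order at most one.
\end{pro}

\begin{proof}
For $p=q$, real-rootedness follows from Eq.\,(\ref{eq:rec}) and Rolle's theorem. Let $p>q$ and $Q=p/q$. The hypothesis says that $p^d\ge Q$; in particular $p>1$. Put
\[
\alpha_i=p^{\,b-i}\ \text{ with }b=\max(B\cap[i]),\qquad
\beta_i=|t|\,p^{\,a-i-1}\ \text{ with }a=\max(T\cap[i]),
\]
where each number is $0$ if the corresponding set is empty. We claim that $F_i$ is $Q$-separated, with zeros in $[-\alpha_i,\beta_i]$. This is clear for $i=0$. Assume it for $i-1$.

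If $i\in T$, sparseness gives $\beta_{i-1}\le|t|p^{-d}\le|t|/Q$. So the new zero $|t|$ is separated from the old ones. If $i\notin T$, the new zero is the origin. In both cases $u_iF_{i-1}$ is nonconstant and $Q$-separated, with zeros in $[-\alpha_{i-1},p\beta_i]$. By Lemma \ref{lem:rolle}, $D(u_iF_{i-1})$ is $Q$-separated, with zeros in $[-\alpha_{i-1}/p,\beta_i]$. If $i\notin B$, the claim follows. If $i\in B$, sparseness gives $\alpha_{i-1}/p\le p^{-d}\le1/Q$. So the zero $-1$ can be added, and the claim follows again.

For the order at the origin, we use induction for all $p\ge q$. The polynomial $g=u_iF_{i-1}=\sum_hc_hz^h$ is nonconstant and real-rooted, and it vanishes at the origin to order at most two. If $z^2$ divided $F_i$, then $c_1=c_2=0$, and hence $c_0\ne0$ and $\deg g\ge3$. This contradicts Lemma \ref{lem:degua} with $h=1$.
\end{proof}

\begin{exa}{\rm
Take $(p,q,t)=(2,1,-4)$, $T=\{2,4\}$ and $B=\{1,3\}$. Then $F_3=3(1+z)(3z-1)$, and $(z-4)F_3$ has the $2$-separated zeros $-1,\frac13,4$. The zeros of $F_4=9(7z^2-10z-3)$ are about $-0.25$ and $1.68$. They lie in $[-\alpha_4,\beta_4]=[-\frac12,2]$.
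}\end{exa}

\subsection{A Sturm sequence}

\begin{pro}\label{pro:sturm}
Assume the hypotheses of Theorem \ref{thm:general}(i). Then $f_0$ has $e=\deg f_0$ distinct negative zeros, and $f_0'(\xi)f_1(\xi)>0$ at each zero $\xi$.
\end{pro}

\begin{proof}
We may assume $m=|B|\ge1$. By Lemma \ref{lem:degree}, $f_m$ is a positive constant. Let $t<0$. By Proposition \ref{pro:z}, $f_0(t)$ and $f_1(t)$ are not both zero. By Lemma \ref{lem:degua}, if $f_h(t)=0$ with $0<h<m$, then $f_{h-1}(t)f_{h+1}(t)<0$.

Let $V(t)$ be the number of sign changes in $f_0(t),\dots,f_m(t)$, for those $t<0$ at which no term vanishes. It follows that $V$ can jump only at a zero of $f_0$, and there by at most one. By Lemma \ref{lem:degree}, $V(t)=0$ for $t$ near $0$. Near $-\infty$ the sign of $f_h$ is $(-1)^{\min(e,m-h)}$, so $V(t)=e$.

Hence $f_0$ has $e$ distinct negative zeros, necessarily simple, and $V$ increases at each of them as $t$ decreases. Thus $f_0f_1$ is positive just to the right of each zero $\xi$, which gives $f_0'(\xi)f_1(\xi)>0$.
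\end{proof}

\subsection{Lorentzian polynomials}
We use the following results of Br\"and\'en and Huh \cite{BH}. Let $\NN$ be the linear operator $w^\alpha\mapsto w^\alpha/\alpha!$ on polynomials in several variables $w$.
\begin{enumerate}
\item[(L1)] A polynomial $\sum_kc_kx^ky^{m-k}$ with all $c_k\ge0$ is Lorentzian if and only if $(c_k)$ is ultra log-concave of order $m$ \cite[Example 2.26]{BH}.
\item[(L2)] Linear forms with nonnegative coefficients are Lorentzian. The Lorentzian property is preserved by partial derivatives, by products, and by linear substitutions with nonnegative coefficients \cite[Section 2]{BH}.
\item[(L3)] A homogeneous linear operator $\Lambda$ on the span of the monomials $w^\alpha$, $\alpha\le\kappa$, preserves the Lorentzian property if its symbol $\sum_{\alpha\le\kappa}\binom{\kappa}{\alpha}\Lambda(w^\alpha)y^{\kappa-\alpha}$ is Lorentzian \cite[Theorem 3.2]{BH}.
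\item[(L4)] If $\NN(f)$ and $\NN(g)$ are Lorentzian, then so is $\NN(fg)$ \cite[Corollary 3.8]{BH}.
\end{enumerate}
The method of tracking $\NN(f)$ through a product is that of Br\"and\'en, Leake and Pak \cite{BLP}.

\smallskip
\noindent
\emph{Proof of Theorem \ref{thm:general}:}
Part (i) follows from Propositions \ref{pro:encode} and \ref{pro:sturm}.

For (ii), define $\Phi_i$ by Eq.\,(\ref{eq:rec}), with $z+t$ replaced by $z+t_i$ and $1+z$ replaced by $s_i+z$. Then $\Phi_i$ is homogeneous of degree $|B\cap[i]|$, and it has degree at most one in each variable other than $z$. We show by induction that $\NN(\Phi_i)$ is Lorentzian. The two multiplications are covered by (L4).

For the operator $D$, we have $\NN(Dg)=\Lambda\,\partial_z\NN(g)$, where $\Lambda$ multiplies the coefficient of $z^k$ by $[k+1]_{p,q}$. The symbol of $\Lambda$ is
\[
\sum_{k=0}^{\kappa}\binom{\kappa}{k}[k+1]_{p,q}\,z^ky^{\kappa-k}
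\]
times a product of linear forms $w_j+y_j$, one for each of the other variables. Since
\[
[k]_{p,q}^2-[k-1]_{p,q}[k+1]_{p,q}=(pq)^{k-1}>0,
\]
the symbol is Lorentzian by (L1) and (L2). Now (L2) and (L3) complete the induction.

Finally, set $z=0$, $t_i=t$ and $s_i=s$ in $\NN(\Phi_N)$. This gives the Lorentzian polynomial $s^{|B|}P_{T,B}(p,q,t/s)$, and (L1) applies.
\qed

\subsection{Nonreal zeros for $0<q<1$}
A long stretch of letters lying in neither $T$ nor $B$ suppresses the permutations with few descents. We show that this makes the growth rate of $P_{T,B}$ nonanalytic in $t$.

\begin{pro}\label{pro:counter}
Fix $0<q<1$. For even $n$, let $M=\lceil q^{-n/2}\rceil$, $N=2n+M$, $B=[n]$ and $T=[N]\setminus[N-n]$. If $n$ is large enough, then $P_{T,B}(1,q,t)$ has a nonreal zero.
\end{pro}

\begin{proof}
Put $b_k=1-q^{k+1}$. By Eq.\,(\ref{eq:expand}),
\[
R_n(t):=(1-q)^NP_{T,B}(1,q,t)=\sum_{k=0}^nU_k^2\,b_k^M\,t^k,\qquad
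U_k=\sum_{\substack{S\subseteq[n]\\|S|=k}}\ \prod_{i=1}^nb_{|S\cap[i-1]|}.
\]
For $L\le k$, the sets $S\supseteq[L]$ give the lower bound in
\[
(1-q)^L\,b_L^{\,n}\binom{n-L}{k-L}\le U_k\le\binom nk .
\]
Let $H(x)=-x\log x-(1-x)\log(1-x)$. Letting $n\to\infty$ and then $L\to\infty$, we see that $\frac1n\log U_k\to H(x)$ whenever $k/n\to x>0$.

For $k\ge n/2$, the factor $b_k^M$ is bounded below by a positive constant. For $k\le(\frac12-\delta)n$ with $\delta>0$, it is at most $\exp(-q^{1-\delta n})$, which decays faster than any exponential. Therefore, for $t>0$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\log R_n(t)}{n}=\max_{1/2\le x\le1}\big(2H(x)+x\log t\big)=
\begin{cases}\log(4\sqrt t)&t\le1,\\ 2\log(1+\sqrt t)&t\ge1.\end{cases}
\end{equation}

Suppose that infinitely many $R_n$ are real-rooted, say with zeros $-r_1,\dots,-r_n<0$. For these $n$, the functions
\[
\frac1n\log\frac{R_n(t)}{R_n(1)}=\frac1n\sum_{j=1}^n\log\Big(1+\frac{t-1}{1+r_j}\Big)
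\]
are holomorphic and bounded by $\log2$ on the disc $|t-1|<\frac12$. By Montel's theorem, the limit in Eq.\,(\ref{eq:limit}) would be analytic at $t=1$. It is not.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:threshold}:}
If $q\ge1$, apply Theorem \ref{thm:general}(i) with $d=1$ to $P_{T,B}(q,1,t)$, which equals $P_{T,B}(1,q,t)$. If $q<1$, apply Proposition \ref{pro:counter}.
\qed

\section{On permutations with only even-odd descents}
In this section $N=2n$, and $T$ and $B$ are the sets of even and odd elements of $[2n]$, respectively. Both are $2$-sparse, and $P_{T,B}=X_n(p,q,t)$.

\subsection{Interlacing}
Two consecutive steps of Eq.\,(\ref{eq:rec}) send $z^h$ to
\begin{equation}\label{eq:twosteps}
[h+1]_{p,q}\Big([h+2]_{p,q}z^{h+1}+(1+t)[h+1]_{p,q}z^h+t[h]_{p,q}z^{h-1}\Big).
\end{equation}
So $X_n(p,q,t)$ is a weighted count of Motzkin paths. By Flajolet's theorem \cite{Fl}, this recovers Eq.\,(\ref{eq:gamma}).

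\smallskip
\noindent
\emph{Proof of Theorem \ref{thm:main}:}
By symmetry we may assume $p\ge q$. Then the hypotheses of Theorem \ref{thm:general}(i) hold with $d=2$. The degree of $X_n=X_n(p,q,t)$ is $n$, as the permutation $2\,1\,4\,3\cdots$ shows. So $X_n$ has $n$ simple zeros $\xi_n<\dots<\xi_1<0$.

Write $F_{2n}=\sum_hf_hz^h$, so that $f_0=X_n$. By Eq.\,(\ref{eq:twosteps}),
\[
X_{n+1}=(1+t)f_0+(p+q)\,t\,f_1 .
\]
By Proposition \ref{pro:sturm}, $f_1(\xi_j)$ has the sign of $f_0'(\xi_j)$, which is $(-1)^{j-1}$. Thus $X_{n+1}(\xi_j)$ has sign $(-1)^j$. Also $X_{n+1}$ is positive at $0$ and has sign $(-1)^{n+1}$ near $-\infty$. Hence it has a zero in each of the $n+1$ intervals into which the $\xi_j$ divide $(-\infty,0)$. This is strict interlacing.

Since $X_n$ is palindromic with simple negative zeros, exactly $\lfloor n/2\rfloor$ of them lie in $(-1,0)$. By Eq.\,(\ref{eq:gamma}), the map $t\mapsto t/(1+t)^2$ sends these to distinct negative zeros of $\Gamma_n$, whose degree is $\lfloor n/2\rfloor$. The last assertion follows from Eqs.\,(\ref{eq:W}) and (\ref{eq:gamma}).
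\qed

\subsection{Real zeros for $0<q<1$}
Fix $0<q<1$, and put $a_h=(1-q^h)^2$ and $\nu_h=a_h^{-1}-1$. Then $0<\nu_h=O(q^h)$. On $\ell^2(\{1,2,\dots\})$, let $A=\mathrm{diag}(a_h)$, and let $J$ be the adjacency operator of the path $1,2,3,\dots$. Expanding over Motzkin paths and comparing with Eq.\,(\ref{eq:cf}), we get
\begin{equation}\label{eq:g}
g_n(w):=\big\langle(A(w+J))^ne_1,e_1\big\rangle=(1-q)^{2n}\sum_j\gamma_{n,j}(1,q)\,w^{n-2j}.
\end{equation}
We find the asymptotics of $g_n$ on the imaginary axis by the standard method of Jost solutions.

\begin{pro}\label{pro:asym}
Fix $K>0$. There is a continuous function $C:[0,K]\to\mathbb{C}\setminus\{0\}$ such that, uniformly for $0\le\omega\le K$ and with $\zeta=2+i\omega$,
\[
i^{-n}g_n(i\omega)=n^{-3/2}\Big(2\,\mathrm{Re}\big(C(\omega)(\zeta/i)^n\big)+o(|\zeta|^n)\Big).
\]
\end{pro}

\begin{proof}
Let $w=i\omega$ and $\lambda=w+z+z^{-1}$. For $0<|z|<q^{-1/2}$, the Volterra equation
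\[
\phi_h=1+\lambda\sum_{j>h}z\big(1+z^2+\dots+z^{2(j-h-1)}\big)\nu_j\phi_j\qquad(h\ge0)
\]
is solved by iteration, because $\nu_j=O(q^j)$. The solution is analytic in $(z,w)$, and it tends to $1$ exponentially fast as $h\to\infty$. The sequence $\psi_h(z)=z^h\phi_h$ satisfies
\begin{equation}\label{eq:jost}
\psi_{h-1}+\psi_{h+1}=(z+z^{-1}+\lambda\nu_h)\psi_h\qquad(h\ge1).
\end{equation}
Since $\bar w=-w$, we also have $\psi_0(-\bar z)=\overline{\psi_0(z)}$.

For $|z|<1$, the vector $\psi=(\psi_h)_{h\ge1}$ lies in $\ell^2$, and
\[
(\lambda-A(w+J))\psi=a_1\psi_0e_1 .
\]
The operator $w+J$ is normal with spectrum $w+[-2,2]$, so its norm is $|\zeta|$. Hence for $|\lambda|>|\zeta|$ and $|z|<1$,
\[
G(\lambda):=\sum_{n\ge0}g_n(w)\lambda^{-n-1}=\frac{\psi_1(z)}{a_1\psi_0(z)}.
\]

We claim that $\psi_0(z)\ne0$ whenever $0<|z|\le1$ and $|\lambda|\ge|\zeta|$. Suppose that $\psi_0(z)=0$. If $|z|<1$, then $\psi$ is an eigenvector. Since every $a_h<1$, we get $|\lambda|\,\|\psi\|=\|A(w+J)\psi\|<|\zeta|\,\|\psi\|$, a contradiction. If $|z|=1$, then $z=\pm1$, and by symmetry we may take $z=1$. Multiplying Eq.\,(\ref{eq:jost}) by $\overline{\psi_h}$ and summing by parts gives
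\[
-\sum_{h\ge0}|\psi_{h+1}-\psi_h|^2=\zeta\sum_{h\ge1}\nu_h|\psi_h|^2 .
\]
This is impossible because $\mathrm{Re}\,\zeta>0$. The claim follows.

By compactness, there is an $\eta>0$ such that, for all $\omega\in[0,K]$, we have $|\zeta|-\eta>\omega$, and $\psi_0(z)\ne0$ whenever $0<|z|\le1$ and $|\lambda|\ge|\zeta|-\eta$. In the formula $g_n=\frac1{2\pi i}\oint\lambda^nG(\lambda)\,d\lambda$, we may therefore shrink the contour to the circle of radius $|\zeta|-\eta$, together with loops around the two ends of the segment $w+[-2,2]$. The circle contributes $O((|\zeta|-\eta)^n)$.

For $|z|=1$, the Wronskian of the two solutions of Eq.\,(\ref{eq:jost}) is
\[
\psi_1(z)\psi_0(z^{-1})-\psi_0(z)\psi_1(z^{-1})=z-z^{-1}.
\]
So the loop at the right end contributes
\[
\frac1{2\pi a_1}\int_{x_0}^2\frac{(w+x)^n\sqrt{4-x^2}}{\psi_0(z)\psi_0(z^{-1})}\,dx,\qquad x=z+z^{-1},
\]
where $x_0\in(0,2)$ is given by $|w+x_0|=|\zeta|-\eta$. On this interval $|w+x|^2\le|\zeta|^2-2(2-x)$. Substitute $x=2-y/n$ and use dominated convergence. Uniformly in $\omega$, the contribution is $n^{-3/2}\zeta^n(C(\omega)+o(1))$, where
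\[
C(\omega)=\frac{\zeta^{3/2}}{2\sqrt\pi\,a_1\,\psi_0(1)^2}\ne0 .
\]
The left end contributes $(-1)^n$ times the complex conjugate, and the assertion follows.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:rest}:}
Part (i) is Theorem \ref{thm:general}(ii) with $|B|=n$.

For (ii), note that $i^{-n}g_n(i\omega)$ is real for real $\omega$. As $\omega$ runs from $0$ to $K$, the argument of $C(\omega)(\zeta/i)^n$ changes by $n\arctan(K/2)+O(1)$. By Proposition \ref{pro:asym}, $g_n(i\omega)$ has at least $\frac n\pi\arctan(K/2)-O(1)$ zeros in $(0,K)$.

By Eqs.\,(\ref{eq:W}) and (\ref{eq:g}), each such zero $\omega$ gives two negative zeros of $W_n(q,t)$, namely the solutions of $t/(1+t)^2=-\omega^{-2}$. Distinct values of $\omega$ give distinct zeros. So the lower limit of the proportion of real zeros is at least $\frac2\pi\arctan(K/2)$. Now let $K\to\infty$.
\qed

\section{Concluding remarks}
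Theorem \ref{thm:general}(i) with $d=2$ covers all four parity classes of descent pairs. It also applies where the descent polynomial is not palindromic. For instance, the $17$ permutations of $[5]$ with only odd-odd descents give $1+12t+4t^2$.

By the bijections in \cite{EFLL}, the drop polynomial of the permutations of $[2n]$ with only even-odd drops is $X_n(t)$, and that of the cyclic permutations of $[2n+3]$ with only odd-odd drops is $tX_n(t)$. Both are therefore real-rooted. Table \ref{tab:summary} collects our results for the one-parameter weight.

\begin{table}[ht]
\caption{The descent polynomials with $p=1$.}\label{tab:summary}
\centering
\begin{tabular}{|m{1.3in}|m{1.6in}|m{1.9in}|}
\hline
polynomial & $q\ge1$ & $0<q<1$\\
\hline
$W_n(q,t)$ & simple negative zeros, strictly interlacing & ultra log-concave; all but $o(n)$ zeros are real\\
\hline
$P_{T,B}(1,q,t)$ for arbitrary $T,B$ & simple negative zeros & ultra log-concave; not real-rooted in general\\
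\hline
\end{tabular}
\end{table}

It remains open whether $W_n(q,t)$ is real-rooted for every $n$ when $0<q<1$. We expect that it is. By Theorem \ref{thm:threshold}, a proof would have to use the particular arrangement of the even and odd letters, since the statement is false for general $T$ and $B$.

\end{document}
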